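# Global boundedness in arbitrary dimensions for a tumor invasion model with angiogenesis and taxis cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the PDE-ODE model of Surulescu and Winkler in which tumor cells follow gradients of tissue and of endothelial cells, while the latter follow and consume a growth factor released by the tumor. Global classical solutions were known to exist in convex planar domains, for restricted tactic sensitivities and at most logarithmic rates of production and degradation. We prove global existence, uniqueness and uniform-in-time boundedness in every smoothly bounded domain of any dimension $n\ge2$. The sensitivities are arbitrary smooth functions, and the rates may grow like $s^\alpha$ with $\alpha<\frac2n$. The main step is a large-data estimate for the chemotaxis-consumption system with a signal source that is merely bounded in $L^q(\Omega)$ for some $q>\frac n2$. For $n\ge3$ this condition on $q$ is optimal.

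## 1 Introduction and model

### 1.1 Biological background and previous results

A tumor which outgrows its blood supply secretes vascular endothelial growth factor (VEGF). Endothelial cells (ECs) move towards this signal and absorb it. They in turn attract the tumor cells, which also climb gradients of the tissue they degrade. Surulescu and Winkler [16] derived a model for this *taxis cascade* from kinetic equations. They proved that in the absence of proliferation it is globally classically solvable in convex planar domains. Their estimates depend on the length of the time interval, and boundedness is only suggested by their simulations. Related cascades occur in forager-exploiter systems, where global classical solutions have been found in one dimension [19], and in higher dimensions under smallness or damping assumptions [20].

Without VEGF production, the equations for ECs and VEGF form the chemotaxis-consumption system surveyed in [9]. For $n\ge3$ its global solutions were long known to be classical only for small signals [17] or after a waiting time [18]. Shi, Wang and Yang recently obtained classical solutions for large data, first in $\mathbb R^3$ [13] and then in bounded domains of any dimension [14]. Their systems contain no signal source, so the maximum principle bounds the signal. In the cascade there is a source, and it is driven by a density of which initially only the mass is controlled.

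### 1.2 The model

Let $u,v,w$ denote the densities of tumor cells, ECs and tissue, and let $z$ be the VEGF concentration. The problem analyzed in [16] reads

$$
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\chi(v,w)\nabla v)-\nabla\cdot(u\xi(v,w)\nabla w), & x\in\Omega,\ t>0,\\
v_t=\Delta v-\nabla\cdot(v\nabla z), & x\in\Omega,\ t>0,\\
w_t=-\psi(uw), & x\in\Omega,\ t>0,\\
z_t=\Delta z-vz+\phi(u), & x\in\Omega,\ t>0,\\
\partial_\nu u-u\chi(v,w)\partial_\nu v-u\xi(v,w)\partial_\nu w=\partial_\nu v=\partial_\nu z=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(\cdot,0)=(u_0,v_0,w_0,z_0), & x\in\Omega.
\end{cases}\tag{1.1}
$$

## 2 Global existence, uniqueness and boundedness of solutions

### 2.1 Main results

Throughout, $n\ge2$ and $\Omega\subset\mathbb R^n$ is a bounded domain with smooth boundary, not necessarily convex. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$. For some $\vartheta\in(0,1)$ we require that

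$$
u_0,v_0,w_0,z_0\in C^{2+\vartheta}(\overline\Omega)\ \text{ are nonnegative with vanishing normal derivatives, and } v_0\not\equiv0. \tag{2.1}
$$

The coefficient functions are to satisfy

$$
\phi\in C^1([0,\infty)),\quad \psi\in C^2([0,\infty)),\quad \chi\in C^2([0,\infty)^2),\quad \xi\in C^3([0,\infty)^2), \tag{2.2}
$$

and, with some $K>0$ and $\alpha\in(0,\frac2n)$,

$$
\psi(0)=0,\qquad 0\le\phi(s)\le K(1+s)^\alpha,\qquad 0\le\psi(s)\le K(1+s)^\alpha\qquad\text{for all } s\ge0. \tag{2.3}
$$

**Theorem 2.1.** *Assume (2.1)–(2.3). Then (1.1) has a unique nonnegative global classical solution $(u,v,w,z)\in(C^{2,1}(\overline\Omega\times[0,\infty)))^4$, and*

$$
\sup_{t>0}\big\{\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_\infty+\|w(\cdot,t)\|_\infty+\|z(\cdot,t)\|_\infty\big\}<\infty .
$$

For comparison, [16, Theorem 2.1] gives existence and uniqueness when $n=2$, $\Omega$ is convex, and

$$
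|\chi|\le\frac C{1+v},\qquad |\xi|+|\xi_v|\le C,\qquad 0\le s\psi'(s)\le C,\qquad \phi\ge0,\qquad s|\phi'(s)|\le C.
$$

The identity $\psi(0)=0$ is implicit there: the proof uses $\psi\ge0$, and $\psi(0)>0$ would drive $w$ below zero. These hypotheses allow at most logarithmic growth of $\phi$ and $\psi$, so they imply (2.3) for every $\alpha>0$.

Theorem 2.1 rests on the following estimate.

**Theorem 2.2.** *Let $q\in(\frac n2,\infty)$ and $T\in(0,\infty]$. Let $f\ge0$ be locally Hölder continuous in $\overline\Omega\times[0,T)$ with $\sup_{t<T}\|f(\cdot,t)\|_q<\infty$. Suppose that $v,z\in C^{2,1}(\overline\Omega\times[0,T))$ are nonnegative, that $v(\cdot,0)\not\equiv0$, and that*

$$
v_t=\Delta v-\nabla\cdot(v\nabla z),\qquad z_t=\Delta z-vz+f,\qquad \partial_\nu v|_{\partial\Omega}=\partial_\nu z|_{\partial\Omega}=0. \tag{2.4}
$$

*Then $\sup_{t<T}\{\|v(\cdot,t)\|_\infty+\|z(\cdot,t)\|_\infty+\|\nabla z(\cdot,t)\|_{2q}\}<\infty$.*

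The case $f\equiv0$, $T<\infty$ is due to Shi, Wang and Yang [14, Theorem 1.1]. Proposition 3.1 below shows that the statement fails for $q=\frac n2$ when $n\ge3$.

**Challenges and ideas.** The argument in [16] passes from an $L\log L$ bound for $v$ to an $L^\infty$ bound, a step which is confined to the plane. It also differentiates $\phi(u)$, which is the origin of the restriction on $\phi'$. We proceed in three different steps.

First, we subtract from $z$ a small function which carries the rough source, so that $f$ is never differentiated (Lemma 2.4).

Second, the signal equation has no linear decay, so a time-independent bound for $z$ must come from consumption alone. We show that if $z$ is large somewhere, then $v$ is too spread out to avoid the region where $z$ is large (Lemma 2.6).

Third, $|\nabla z|^2$ has a bounded integral against every backward heat kernel. Hence, around any point, the drift is negligible on all but a fixed number of dyadic scales (Lemma 2.8). On those scales $v$ behaves like a solution of the heat equation, however large it is, and this yields a uniform Morrey estimate (Lemma 2.10).

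Several ingredients are borrowed. The entropy functional goes back to [4, 18, 22]. From [13, 14] we take its localization relative to an arbitrary density level, the absorption of the entropy flux by the mixed dissipation, and the treatment of the boundary term. Lemma 2.5 and the first step of Lemma 2.7 adapt these to (2.4). The backward kernel and the caloric decomposition of the signal are also used in [13, 14]. Those papers then distinguish between positive and vanishing terminal signal and apply an $\varepsilon$-regularity criterion. Our third step needs neither; the counting of exceptional scales is in the spirit of [2]. The treatment of haptotaxis in Sections 2.5 and 2.6 follows [16], with a Gronwall argument in place of the planar estimates used there.

### 2.2 An equivalent problem. Linear tools and local existence

Constants $C,c>0$ may change from line to line. Unless indicated, they do not depend on the times, cylinders, cut-off functions and free parameters in the estimate at hand.

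For $X=(x_0,t_0)$ with $x_0\in\overline\Omega$ and for $r\in(0,1]$ we put

$$
Q_r=Q_r(X):=(\Omega\cap B_r(x_0))\times(t_0-r^2,t_0),\qquad [g]_r=[g]_{X,r}:=r^{-n-2}\iint_{Q_r(X)}g .
$$

Note that $cr^{n+2}\le|Q_r|\le Cr^{n+2}$. Let $e^{t\Delta}$ be the Neumann heat semigroup and $G(x,x',t)$ its kernel. We use the following standard facts.

**(L1)** ([21, Lemma 1.3]) For $1\le p\le\tilde p\le\infty$, $d:=\frac n2(\frac1p-\frac1{\tilde p})$ and $t>0$,

$$
\|e^{t\Delta}g\|_{\tilde p}\le C(1+t^{-d})\|g\|_p,\qquad \|\nabla e^{t\Delta}g\|_{\tilde p}\le Ct^{-\frac12-d}\|g\|_p.
$$

By duality, $\|e^{t\Delta}\nabla\cdot F\|_1\le Ct^{-1/2}\|F\|_1$ for $F\in C^1(\overline\Omega;\mathbb R^n)$ with $F\cdot\nu=0$ on $\partial\Omega$.

**(L2)** ([3], [5]) For $x,x'\in\overline\Omega$ and $t\in(0,3]$,

$$
G(x,x',t)\ge ct^{-\frac n2}e^{-C|x-x'|^2/t},\qquad |\nabla_xG(x,x',t)|\le C(|x-x'|+\sqrt t)^{-n-1}.
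$$

**(L3)** ([7], [8]) Let $p,\sigma\in(1,\infty)$. The solution of $g_t=\Delta g+F$, $\partial_\nu g=0$, $g(\cdot,0)=0$ satisfies

$$
\|g_t\|_{L^\sigma(0,\tau;L^p)}+\|g\|_{L^\sigma(0,\tau;W^{2,p})}\le C\|F\|_{L^\sigma(0,\tau;L^p)},
$$

uniformly for bounded $\tau$. If $\sigma=p>n+2$, initial data in $W^{2-2/p,p}(\Omega)$ with vanishing normal derivative are allowed, their norm being added on the right. For such $p$, the space $W^{2,1}_p(\Omega\times(0,\tau))$ embeds into $C^0([0,\tau];W^{2-2/p,p}(\Omega))$ and into $C^\gamma([0,\tau];C^{1+\gamma}(\overline\Omega))$ for some $\gamma>0$.

**(L4)** The Gagliardo–Nirenberg inequality gives

$$
\int_\Omega|g|^{2+\frac4n}\le C\Big(\int_\Omega g^2\Big)^{\frac2n}\int_\Omega(|\nabla g|^2+g^2),\qquad \|\nabla g\|_{2p}^2\le C\|g\|_{W^{2,p}}\|g\|_\infty. \tag{2.5}
$$

If $q>\frac n2$, then $\frac{2q}{q-1}$ is a subcritical Sobolev exponent. By the Hölder, Gagliardo–Nirenberg and Young inequalities, there is thus $\sigma_q>1$ such that

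$$
\int_\Omega Pg^2\le\varepsilon\int_\Omega|\nabla g|^2+C(\varepsilon)(1+\|P\|_q^{\sigma_q})\|g\|_1^2\qquad\text{for all }\varepsilon>0. \tag{2.6}
$$

**(L5)** ([12, Lemma 4.2]) There is $\kappa>0$ such that $\partial_\nu|\nabla g|^2\le\kappa|\nabla g|^2$ on $\partial\Omega$ whenever $g\in C^2(\overline\Omega)$ and $\partial_\nu g=0$. Moreover, $\int_{\partial\Omega}g^2\le\varepsilon\int_\Omega|\nabla g|^2+\frac C\varepsilon\int_\Omega g^2$ for all $g\in W^{1,2}(\Omega)$ and $\varepsilon\in(0,1]$.

**(L6)** If $g_t\le\Delta g$ holds classically in $Q_r$, with $\partial_\nu g\le\kappa g_+$ on $\partial\Omega\cap B_r(x_0)$, then $\sup_{Q_{r/2}}g\le C[g_+]_r$. This is Moser's local maximum estimate [10, Chapter VI]. In the iteration, the boundary integral is absorbed by the trace inequality in (L5).

As in [16], which extends a substitution from [6], we set

$$
\Xi(v,w):=\int_0^w\xi(v,s)\,ds,\qquad \omega:=e^{\Xi(v,w)},\qquad a:=\frac u\omega,\qquad \beta:=\chi-\Xi_v .
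$$

The first equation in (1.1) and its boundary condition become

$$
(\omega a)_t=\nabla\cdot(\omega\nabla a-\omega a\beta\nabla v),\qquad \partial_\nu a=0. \tag{2.7}
$$

In expanded form,

$$
\begin{aligned}
a_t={}&\Delta a+\{(\Xi_v-\beta)\nabla v+\xi\nabla w\}\cdot\nabla a\\
&-a\big\{\beta\Delta v+(\beta_v+\beta\Xi_v)|\nabla v|^2+(\beta_w+\beta\xi)\nabla v\cdot\nabla w+\Xi_vv_t-\xi\psi(uw)\big\}.
\end{aligned}\tag{2.8}
$$

Differentiating the third equation gives

$$
\nabla w_t=-\psi'(uw)\,\omega\,\{w\nabla a+a(1+w\xi)\nabla w+aw\Xi_v\nabla v\}. \tag{2.9}
$$

The top-order terms have a triangular structure, which leads to local solutions.

**Lemma 2.3.** *Assume (2.1)–(2.3) and let $p_0:=n+3$. There exist $T_{\max}\in(0,\infty]$ and a unique nonnegative solution of (1.1) in $(C^{2,1}(\overline\Omega\times[0,T_{\max})))^4$ such that*

$$
T_{\max}<\infty\quad\text{implies}\quad\|(a,v,z)\|_{W^{2,1}_{p_0}(\Omega\times(0,T_{\max}))}+\sup_{t<T_{\max}}\|\nabla w(\cdot,t)\|_\infty=\infty. \tag{2.10}
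$$

*Moreover,*

$$
\int_\Omega u=\int_\Omega u_0,\qquad \int_\Omega v=\int_\Omega v_0,\qquad 0\le w\le\|w_0\|_\infty\qquad\text{for all } t<T_{\max}. \tag{2.11}
$$

*Proof.* Extend the coefficient functions to negative arguments, preserving their smoothness. For $\tau\le1$, let $\tilde U=(\tilde a,\tilde v,\tilde w,\tilde z)$ lie in the closed unit ball around the initial data in $C^0([0,\tau];C^1(\overline\Omega))^4$. Define $w$ by integrating its right-hand side, evaluated at $\tilde U$. Then define $z$, $v$ and $a$, in this order, by solving inhomogeneous Neumann heat equations. Their right-hand sides are those in (1.1) and (2.8) evaluated at $\tilde U$, except that $\Delta z$, $\Delta v$ and $v_t$ are taken from the functions just constructed.

These three quantities enter linearly. By (L3), the map $\tilde U\mapsto(a,v,z)\in(W^{2,1}_{p_0})^3$ is therefore bounded and Lipschitz, uniformly in $\tau$. The same is true with values in $C^\gamma([0,\tau];C^1(\overline\Omega))^3$, as one sees by extending the right-hand sides by zero up to time $1$. Hence $\tilde U\mapsto(a,v,w,z)$ is a contraction of the ball for small $\tau$. The choice of $\tau$ depends only on the norms of the data for $a,v,z$ in $W^{2-2/p_0,p_0}(\Omega)$ and for $w$ in $C^1(\overline\Omega)$. This gives a unique maximal solution.

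The functions $a,v,z$ and their gradients are Hölder continuous, and $w$ is Lipschitz. By the linear ODE (2.9), $\nabla w$ is Hölder continuous as well. Schauder theory [8], applied successively to $z$, $v$ and $a$, shows that these belong to $C^{2,1}$. So does $w$, by differentiable dependence of ODE solutions on parameters.

The maximum principle gives $a,v\ge0$ and then $z\ge0$, while $\psi(0)=0$ gives $w\ge0$. Integration and the inequality $\psi\ge0$ yield (2.11). Finally, (2.10) follows from the stated dependence of $\tau$ and the embedding in (L3). ∎

### 2.3 A time-independent bound for $z$

In Sections 2.3 and 2.4 we work under the hypotheses of Theorem 2.2. Then $\int_\Omega v$ is a positive constant, and $v>0$ in $\overline\Omega\times(0,T)$ by the strong maximum principle.

#### 2.3.1 Removing the source. A localized entropy inequality

We begin by exchanging $f$ for a bounded source whose gradient is under control.

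**Lemma 2.4.** *There is $\Lambda>0$ such that the solution of $h_t=\Delta h-\Lambda h+f$, $\partial_\nu h=0$, $h(\cdot,0)=0$ satisfies*

$$
0\le h\le\tfrac12\qquad\text{and}\qquad\sup_{t<T}\|\nabla h(\cdot,t)\|_{2q}<\infty. \tag{2.12}
$$

*The function $y:=z+1-h$ fulfills $z+\frac12\le y\le z+1$, $\partial_\nu y=0$ and*

$$
y_t=\Delta y+b,\qquad b:=\Lambda h-vz. \tag{2.13}
$$

*Proof.* Clearly $h\ge0$. Duhamel's formula and (L1) give

$$
\|h\|_\infty\le C\int_0^\infty e^{-\Lambda s}(1+s^{-\frac n{2q}})\,ds,\qquad \|\nabla h\|_{2q}\le C\int_0^\infty e^{-\Lambda s}s^{-\frac12-\frac n{4q}}\,ds .
$$

Both integrals converge because $q>\frac n2$, and they tend to zero as $\Lambda\to\infty$. The statements on $y$ follow directly. ∎

By Schauder theory, $z$ is locally of class $C^{2+\gamma,1+\gamma/2}$ and $y$ of class $C^{3+\gamma,(3+\gamma)/2}$ in $\overline\Omega\times(0,T)$ for some $\gamma>0$. This justifies the computations below. For $\lambda>0$ let

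$$
\Phi_\lambda(s):=s\ln\frac s\lambda-s+\lambda\ge0,\qquad W:=\frac{|\nabla y|^2}{2y},\qquad H_\lambda:=\Phi_\lambda(v)+W .
$$

The constants in the next lemma depend neither on $\lambda$ nor on an upper bound for $y$.

**Lemma 2.5.** *There are $c,C>0$ such that for all $\lambda>0$, all smooth $\eta=\eta(x,t)$ and all $t\in(0,T)$,*

$$
\begin{aligned}
\frac d{dt}\int_\Omega\eta^2H_\lambda+c\,\mathcal D_\eta\le{}&2\int_\Omega|\eta\eta_t|H_\lambda+C\int_\Omega|\nabla\eta|^2\,y\,v\ln^2\frac v\lambda\\
&+C\int_\Omega(\eta^2+|\nabla\eta|^2)(v+W)+C\int_\Omega\eta^2|\nabla h|\sqrt W,
\end{aligned}\tag{2.14}
$$

*where*

$$
\mathcal D_\eta:=\int_\Omega|\nabla(\eta\sqrt v)|^2+\int_\Omega|\nabla(\eta\sqrt W)|^2+\int_\Omega\eta^2v\,(W+|\nabla h|^2).
$$

*Proof.* Write $\ell:=\ln y$ and $I:=|\nabla v|^2/v$. Differentiating (2.13) gives

$$
W_t-\Delta W+y|D^2\ell|^2=\frac{\nabla y\cdot\nabla b}y-\frac{b|\nabla y|^2}{2y^2}.
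$$

We insert $z=y-(1-h)$ and $\nabla z=\nabla y+\nabla h$, and drop the term $-\Lambda h|\nabla y|^2/(2y^2)$. This yields

$$
\begin{aligned}
&W_t-\Delta W+y|D^2\ell|^2+\nabla v\cdot\nabla z+vW\\
&\qquad\le(1-h)\Big\{\nabla v\cdot\nabla\ell-\frac v2|\nabla\ell|^2\Big\}+\nabla v\cdot\nabla h+(\Lambda-v)\nabla h\cdot\nabla\ell .
\end{aligned}
$$

The expression in braces is at most $I/2$, and $|\nabla\ell|\le2\sqrt W$ because $y\ge\frac12$. By Young's inequality,

$$
W_t-\Delta W+y|D^2\ell|^2+\nabla v\cdot\nabla z+\tfrac12vW\le\tfrac34I+3v|\nabla h|^2+2\Lambda|\nabla h|\sqrt W. \tag{2.15}
$$

Next, the equation for $v$ gives

$$
\frac d{dt}\int_\Omega\eta^2\Phi_\lambda(v)+\int_\Omega\eta^2I=2\int_\Omega\eta\eta_t\Phi_\lambda(v)+\int_\Omega\eta^2\nabla v\cdot\nabla z-2\int_\Omega\eta\ln\frac v\lambda\,\nabla\eta\cdot(\nabla v-v\nabla z). \tag{2.16}
$$

Since $|\nabla z|\le\sqrt{2yW}+|\nabla h|$ and $y\ge\frac12$, the last term is at most

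$$
\frac18\int_\Omega\eta^2I+\frac14\int_\Omega\eta^2vW+\int_\Omega\eta^2v|\nabla h|^2+C\int_\Omega|\nabla\eta|^2\,y\,v\ln^2\frac v\lambda. \tag{2.17}
$$

To treat $\Delta W$, put $J:=\int_\Omega\eta^2y|D^2\ell|^2$, $A:=\int_\Omega\eta^2y|\nabla\ell|^4$ and $B:=\int_\Omega|\nabla\eta|^2W$. As $\partial_\nu\ell=0$, an integration by parts as in [22] shows that

$$
A=-\int_\Omega y\,\nabla\cdot(\eta^2|\nabla\ell|^2\nabla\ell)\le(2+\sqrt n)\sqrt{AJ}+2\sqrt{2AB},
$$

so that $A\le C(J+B)$. Moreover, $|\nabla\sqrt W|\le\sqrt y\,(|D^2\ell|+|\nabla\ell|^2)$ almost everywhere. Hence

$$
\int_\Omega\eta^2|\nabla\sqrt W|^2+\int_\Omega|\nabla(\eta\sqrt W)|^2\le C(J+B). \tag{2.18}
$$

By (L5) we have $\partial_\nu W\le\kappa W$. The trace inequality, Young's inequality and (2.18) thus give

$$
\int_\Omega\eta^2\Delta W\le\kappa\int_{\partial\Omega}\eta^2W+4\int_\Omega|\eta||\nabla\eta|\sqrt W\,|\nabla\sqrt W|\le\frac J2+C\int_\Omega(\eta^2+|\nabla\eta|^2)W. \tag{2.19}
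$$

Now multiply (2.15) by $\eta^2$, integrate, and add (2.16). The terms containing $\nabla v\cdot\nabla z$ cancel. By (2.17) and (2.19), the quantity

$$
\frac d{dt}\int_\Omega\eta^2H_\lambda+\frac18\int_\Omega\eta^2I+\frac J2+\frac14\int_\Omega\eta^2vW-4\int_\Omega\eta^2v|\nabla h|^2
$$

is bounded by the right-hand side of (2.14). Here $\frac18\eta^2I\ge\frac14|\nabla(\eta\sqrt v)|^2-\frac12|\nabla\eta|^2v$. Furthermore, (2.6) and (2.12) imply

$$
5\int_\Omega\eta^2v|\nabla h|^2\le\frac18\int_\Omega|\nabla(\eta\sqrt v)|^2+C\int_\Omega\eta^2v .
$$

Together with (2.18), this proves (2.14). ∎

#### 2.3.2 Consumption balances production

A first application, with $\eta$ independent of $x$, prevents the signal from accumulating.

**Lemma 2.6.** *The functions $y$ and $z$ are bounded in $\Omega\times(0,T)$.*

*Proof.* Suppose that $y$ is unbounded, and let $M>\|y(\cdot,0)\|_\infty+2\Lambda+4$. There is a point $(x_0,t_0)$ with $y(x_0,t_0)=M$ and $y\le M$ in $\overline\Omega\times[0,t_0]$. Since $y\le\|y(\cdot,0)\|_\infty+\Lambda t/2$ by comparison, we have $t_0>3$. All constants below are independent of $M$.

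For $t\in[t_0-3,t_0-1]$, Duhamel's formula for (2.13) gives

$$
\int_\Omega G(x_0,x,t_0-t)(M-y(x,t))\,dx+\int_t^{t_0}\!\!\int_\Omega G(x_0,x,t_0-s)(vz)(x,s)\,dx\,ds\le\frac{3\Lambda}2 .
$$

Both integrands are nonnegative, and $G\ge c$ for times in $[1,3]$ by (L2). Therefore

$$
\sup_{t\in[t_0-3,t_0-1]}\int_\Omega(M-y)\le C,\qquad \int_{t_0-3}^{t_0-1}\!\!\int_\Omega vz\le C. \tag{2.20}
$$

Testing (2.13) by $\ln\frac yM\in[-\ln(2M),0]$ yields

$$
\frac d{dt}\int_\Omega\Phi_M(y)+2\int_\Omega W\le\ln(2M)\int_\Omega vz .
$$

As $0\le\Phi_M(y)\le M-y$, it follows from (2.20) that

$$
\int_{t_0-3}^{t_0-1}\!\!\int_\Omega W\le C\ln M. \tag{2.21}
$$

We apply Lemma 2.5 on $(t_0-3,t_0-1)$ with $\lambda=1$ and $\eta=t-t_0+3$. By mass conservation and (2.5),

$$
\int_\Omega\Phi_1(v)\le C+C\int_\Omega v^{1+\frac1n}\le C+C\Big(\int_\Omega v^{1+\frac2n}\Big)^{\frac12}\le C+C\|\nabla\sqrt v\|_2 .
$$

Young's inequality and (2.12) thus turn (2.14) into

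$$
\frac d{dt}\int_\Omega\eta^2H_1+\frac c2\,\eta^2\int_\Omega|\nabla\sqrt v|^2\le C+C\int_\Omega W .
$$

Integrating, and using $\eta(t_0-3)=0$, (2.21) and (2.5), we obtain

$$
\int_{t_0-2}^{t_0-1}\!\!\int_\Omega v^{1+\frac2n}\le C\ln M .
$$

By (2.20), the subset of $\Omega\times(t_0-2,t_0-1)$ where $y<M/2$ has measure at most $C/M$. On its complement, $z\ge M/4$. Hölder's inequality and (2.20) therefore give

$$
0<\int_\Omega v(\cdot,0)=\int_{t_0-2}^{t_0-1}\!\!\int_\Omega v\le\frac CM+C(\ln M)^{\frac n{n+2}}M^{-\frac2{n+2}} .
$$

This is false for large $M$. ∎

### 2.4 A Morrey estimate for $v$. Proof of Theorem 2.2

#### 2.4.1 A reverse Hölder inequality

We call $Q_r(x_0,t_0)$ *admissible* if $x_0\in\overline\Omega$, $r\le1$ and $r^2<t_0<T$. Set

$$
E:=1+v+|\nabla y|^2,\qquad p_1:=1+\tfrac1n,\qquad p_2:=1+\tfrac2n .
$$

By Lemma 2.6, $c|\nabla y|^2\le W\le|\nabla y|^2$. Choosing $\lambda$ as a local average of $E$ now gives an estimate which is linear in $E$, without any smallness assumption.

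**Lemma 2.7.** *There is $C>0$ such that on every admissible cylinder,*

$$
[E^{p_2}]_{r/4}^{1/p_2}+r^2\,[v|\nabla z|^2]_{r/8}\le C\,[E]_r. \tag{2.22}
$$

*Proof. Step 1.* Let $\lambda:=[E^{p_1}]_r^{1/p_1}$, so that $\lambda\ge c$. Choose $\eta$ with $0\le\eta\le1$, $\eta=1$ on $Q_{r/2}$ and $|\nabla\eta|^2+|\eta_t|\le Cr^{-2}$, vanishing for $|x-x_0|\ge r$ and for $t=t_0-r^2$. We have the elementary inequalities

$$
\Phi_\lambda(v)+v\ln^2\frac v\lambda+E\le C\lambda\Big(1+\Big(\frac E\lambda\Big)^{p_1}\Big),\qquad |\nabla h|\sqrt W\le r^{-2}W+r^2|\nabla h|^2 .
$$

By (2.12) and Hölder's inequality, $r^2\iint_{Q_r}|\nabla h|^2\le Cr^{n+4-n/q}\le C\lambda r^n$. So the time integral of the right-hand side of (2.14) is at most $C\lambda r^n$. Since $v\le\Phi_\lambda(v)+2\lambda$, we conclude that

$$
\sup_{t_0-r^2<t<t_0}\int_\Omega\eta^2(v+W)+\int_{t_0-r^2}^{t_0}\mathcal D_\eta\le C\lambda r^n .
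$$

Applying (2.5) to $\eta\sqrt v$ and $\eta\sqrt W$ gives

$$
\iint_{Q_{r/2}}(v+W)^{p_2}\le C(\lambda r^n)^{p_2}=C\lambda^{p_2}r^{n+2}.
$$

As $|\nabla z|^2\le C(W+|\nabla h|^2)$, we have shown that

$$
[E^{p_2}]_{r/2}^{1/p_2}+r^2[v|\nabla z|^2]_{r/2}\le C[E^{p_1}]_r^{1/p_1}. \tag{2.23}
$$

*Step 2.* We lower the exponent on the right by a well-known covering argument (cf. [15]). Let

$$
S:=\sup\Big\{\rho^{n+2}[E^{p_2}]_{X',\rho/4}^{1/p_2}\ :\ Q_\rho(X')\subset Q_r(X)\Big\},
$$

which is finite because $E$ is bounded on $Q_r(X)$. For any such $Q_\rho(X')$ and any $\varepsilon>0$, (2.23) and interpolation give

$$
[E^{p_2}]_{X',\rho/4}^{1/p_2}\le\varepsilon[E^{p_2}]_{X',\rho/2}^{1/p_2}+C(\varepsilon)[E]_{X',\rho/2}.
$$

Up to a null set, $Q_{\rho/2}(X')$ is covered by at most $C(n)$ cylinders $Q_{\rho/8}(X_i)$ with $X_i\in\overline{Q_{\rho/2}(X')}$. These satisfy $Q_{\rho/2}(X_i)\subset Q_\rho(X')$. Hence

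$$
S\le C(n)\,\varepsilon S+C(\varepsilon)\iint_{Q_r(X)}E .
$$

Fixing $\varepsilon$ small, we obtain the bound for the first term in (2.22). The bound for the second follows from it by (2.23), with $r/4$ in place of $r$, and Hölder's inequality. ∎

#### 2.4.2 The drift is negligible on most scales

The following observation is the core of the proof. The exceptional radii in it may vary from point to point, but their number is uniformly bounded.

**Lemma 2.8.** *For every $\varepsilon>0$ there is $N\in\mathbb N$ with the following property. If $Q_R(X)$ is admissible, then*

$$
r\,[v|\nabla z|]_{r/8}\le\varepsilon\,[E]_r \tag{2.24}
$$

*holds for all but at most $N$ of the radii $r=2^{-j}R$, $j\ge0$.*

*Proof.* We have $(z^2)_t\le\Delta z^2-2|\nabla z|^2+2zf$. Duhamel's formula, Lemma 2.6 and (L1) give

$$
\int_{t_0-R^2}^{t_0}\int_\Omega G(x_0,x,t_0-t)\,|\nabla z(x,t)|^2\,dx\,dt\le C .
$$

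For $\delta\in(0,1)$ let $Q_r^\delta:=Q_r\cap\{t<t_0-\delta r^2\}$. On this set the kernel is at least $c(\delta)r^{-n}$ by (L2). Each point belongs to $Q_r^\delta$ for at most $1+\log_4\frac1\delta$ of our radii. Thus

$$
\sum_{r=2^{-j}R}r^{-n}\iint_{Q_r^\delta}|\nabla z|^2\le C(\delta),
$$

and at most $\delta^{-3}C(\delta)$ summands exceed $\delta^3$.

Let $r$ be any of the remaining radii, and let $A:=Q_{r/8}\cap\{r|\nabla z|>\delta\}$. By Chebyshev's inequality,

$$
|A|\le\delta r^{n+2}+|Q_r\setminus Q_r^\delta|\le C\delta r^{n+2}.
$$

Hölder's inequality and Lemma 2.7 give $[v\mathbf 1_A]_{r/8}\le C\delta^{\frac2{n+2}}[E]_r$. Using Lemma 2.7 once more,

$$
r[v|\nabla z|]_{r/8}\le\delta[v]_{r/8}+\big(r^2[v|\nabla z|^2]_{r/8}\big)^{\frac12}[v\mathbf 1_A]_{r/8}^{\frac12}\le C\big(\delta+\delta^{\frac1{n+2}}\big)[E]_r .
$$

The last constant does not depend on $\delta$, so it suffices to choose $\delta$ small. ∎

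To exploit this, we compare $v$ and $y$ with solutions of the heat equation.

**Lemma 2.9.** *There is $C_0\ge1$ such that for every admissible $Q_r$ and every $\theta\in(0,\frac1{32}]$,*

$$
[1+v]_{\theta r}\le C_0[1+v]_r+C_0\,\theta^{-n-2}\,r\,[v|\nabla z|]_{r/8} \tag{2.25}
$$

*and*

$$
[|\nabla y|^2]_{\theta r}\le C_0[|\nabla y|^2]_r+C_0\,\theta^{-n-2}\,[1+v]_r. \tag{2.26}
$$

*Proof.* Let $\rho:=r/8$ and $t_1:=t_0-\rho^2$. Take $\zeta\in C_0^\infty(B_\rho(x_0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/2}(x_0)$. For $t\in[t_1,t_0]$ define

$$
\hat v(t):=-\int_{t_1}^te^{(t-s)\Delta}\nabla\cdot(\zeta v\nabla z)(s)\,ds,\qquad \hat y(t):=\int_{t_1}^te^{(t-s)\Delta}(\zeta b)(s)\,ds .
$$

Then $v-\hat v$ and $y-\hat y$ solve the heat equation in $Q_{\rho/2}$ and satisfy the Neumann condition on $\partial\Omega$.

By (L1),

$$
\int_{t_1}^{t_0}\!\!\int_\Omega|\hat v|\le C\rho\iint_{Q_\rho}v|\nabla z| .
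$$

Hence (L6) gives $v\le|\hat v|+C[v]_r+Cr[v|\nabla z|]_\rho$ in $Q_{\rho/4}$. Integration over $Q_{\theta r}\subset Q_{\rho/4}$ proves (2.25).

Since $y$ and $h$ are bounded, Duhamel's formula for (2.13) shows that $0\le\int_{t_1}^te^{(t-s)\Delta}(vz)(s)\,ds\le C$. Therefore $|\hat y|\le C$. Testing the equation for $\hat y$ by $\hat y$ yields

$$
\int_{t_1}^{t_0}\!\!\int_\Omega|\nabla\hat y|^2\le C\iint_{Q_\rho}|b|\le C\iint_{Q_r}(1+v).
$$

The function $g:=|\nabla(y-\hat y)|^2$ satisfies $g_t\le\Delta g$ in $Q_{\rho/2}$, and $\partial_\nu g\le\kappa g$ by (L5). Thus (L6) gives

$$
|\nabla y|^2\le2|\nabla\hat y|^2+C[|\nabla y|^2]_r+C[1+v]_r\qquad\text{in }Q_{\rho/4}.
$$

Integration over $Q_{\theta r}$ proves (2.26). ∎

An iteration over the scales now shows that averages of $v$ grow so slowly that $\nabla y$ stays bounded.

**Lemma 2.10.** *Let $R:=\min\{1,\sqrt{T/2}\}$. There is $C>0$ such that*

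$$
\iint_{Q_r(x_0,t_0)}(1+v)\le Cr^{n+\frac32}\qquad\text{for all }x_0\in\overline\Omega,\ t_0\in(R^2,T),\ r\in(0,R]. \tag{2.27}
$$

*Moreover, $\nabla y$ is bounded in $\Omega\times(0,T)$.*

*Proof.* Fix a negative integer power $\theta\le\frac1{32}$ of $2$ with $3C_0\le\theta^{-1/2}$. Put $\mu:=\theta^{n+2}$ and

$$
\mathcal E(r):=[1+v]_r+\mu[|\nabla y|^2]_r\ \ge\ \mu[E]_r .
$$

Let $N$ be given by Lemma 2.8 for $\varepsilon:=\mu^2$. If $r$ satisfies (2.24), then Lemma 2.9 yields

$$
\mathcal E(\theta r)\le C_0\mathcal E(r)+C_0\mu[E]_r+C_0[1+v]_r\le3C_0\mathcal E(r)\le\theta^{-\frac12}\mathcal E(r).
$$

For any other $r$ we still have $\mathcal E(\theta r)\le\mu^{-1}\mathcal E(r)$, because $Q_{\theta r}\subset Q_r$. Consequently,

$$
\mathcal E(\theta^kR)\le\mu^{-N}\theta^{-\frac k2}\mathcal E(R)\qquad\text{for all }k\ge0 .
$$

Testing (2.13) by $y$ gives $\int_{t_0-R^2}^{t_0}\int_\Omega|\nabla y|^2\le C$. With mass conservation this shows that $\mathcal E(R)\le C$, uniformly in $(x_0,t_0)$. Hence (2.27) holds for $r=\theta^kR$, and then for all $r\le R$ by inclusion.

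For $t_0>R^2$, Duhamel's formula, (L1), (L2) and the bound $|b|\le C(1+v)$ give

$$
|\nabla y(x_0,t_0)|\le C+C\int_{t_0-R^2}^{t_0}\int_\Omega\frac{1+v(x,t)}{(|x-x_0|+\sqrt{t_0-t})^{n+1}}\,dx\,dt .
$$

The part of the integral outside $Q_R$ is bounded by mass conservation. By (2.27), the set $Q_{2^{-j}R}\setminus Q_{2^{-j-1}R}$ contributes at most $C2^{-j/2}$, which is summable. On $\overline\Omega\times[0,R^2]$, the gradient is bounded by continuity. ∎

#### 2.4.3 Pointwise boundedness of $v$

We record a Moser–Alikakos iteration (cf. [1], [16]) in a form that applies to both $v$ and $a$.

**Lemma 2.11.** *Let $q>\frac n2$ and $g,\omega\in C^1(\overline\Omega\times[0,T))$, with $g\ge0$, $\sup_{t<T}\|g\|_1<\infty$ and $c\le\omega\le C$. Let $P\ge0$ be continuous with $\sup_{t<T}\int_{(t-1)_+}^t\|P\|_q^{\sigma_q}<\infty$. If*

$$
\frac d{dt}\int_\Omega\omega g^m+c\int_\Omega|\nabla g^{m/2}|^2\le m^2\int_\Omega Pg^m\qquad\text{in }(0,T) \tag{2.28}
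$$

*for all $m=2^k$, $k\ge1$, then $g$ is bounded in $\Omega\times(0,T)$.*

*Proof.* Let $M_k:=\max\{(1+\|g(\cdot,0)\|_\infty)^{2^k},\ \sup_{t<T}\int_\Omega g^{2^k}\}$, so that $M_0<\infty$. We apply (2.6) to $g^{m/2}$ with the potential $m^2P+\omega$ and obtain

$$
\frac d{dt}\int_\Omega\omega g^m+\int_\Omega\omega g^m\le Cm^{2\sigma_q}(1+\|P\|_q^{\sigma_q})M_{k-1}^2 .
$$

By hypothesis, $\int_0^te^{-(t-s)}(1+\|P(\cdot,s)\|_q^{\sigma_q})\,ds\le C$. Hence $M_k\le L^kM_{k-1}^2$ with some $L>1$ independent of $k$. It follows that $M_k^{2^{-k}}\le L^{\sum_jj2^{-j}}M_0=L^2M_0$, and we let $k\to\infty$. ∎

*Proof of Theorem 2.2.* The function $z$ is bounded by Lemma 2.6. Its gradient $\nabla z=\nabla y+\nabla h$ is bounded in $L^{2q}(\Omega)$ by Lemma 2.10 and (2.12). Testing the equation for $v$ by $v^{m-1}$ and using Young's inequality gives (2.28) with $g=v$, $\omega=c=1$ and $P=|\nabla z|^2$. So $v$ is bounded by Lemma 2.11. ∎

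### 2.5 Maximal Sobolev regularity for $z$ and $v$. Boundedness of $a$

We return to the solution of (1.1) from Lemma 2.3 and set $q:=\frac1\alpha>\frac n2$. By (2.3) and (2.11),

$$
\sup_{t<T_{\max}}\big\{\|\phi(u)\|_q+\|\psi(uw)\|_q\big\}<\infty. \tag{2.29}
$$

Theorem 2.2 with $f=\phi(u)$ shows that $v$ and $z$ are bounded in $\Omega\times(0,T_{\max})$. Thus $(v,w)$ stays in a compact set. In particular, $\omega$ and $1/\omega$ are bounded, and so are all functions of $(v,w)$ that occur in (2.8) and (2.9). This is why no growth conditions on $\chi$ and $\xi$ are needed.

Since $\omega_t$ contains $v_t$, we next estimate this derivative.

**Lemma 2.12.** *Let $p\in[q,\infty)$ be such that $\sup_{t<T_{\max}}\|\phi(u)\|_p<\infty$. Then for each $\sigma\in(1,\infty)$,*

$$
\sup_{t<T_{\max}}\int_{(t-1)_+}^t\big\{\|v_t\|_p^\sigma+\|v\|_{W^{2,p}}^\sigma+\|z_t\|_p^\sigma+\|z\|_{W^{2,p}}^\sigma\big\}<\infty .
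$$

*Proof.* Theorem 2.2, applied with the exponent $p$, gives $\|\nabla z\|_{2p}\le C$. Let $\tau:=\min\{1,T_{\max}/3\}$ and $t_0\in[2\tau,T_{\max})$. On $\mathcal I:=(t_0-2\tau,t_0)$ put $\zeta(t):=t-t_0+2\tau$, $Z:=\zeta z$ and $V:=\zeta v$.

The function $Z_t-\Delta Z=z+\zeta(\phi(u)-vz)$ is bounded in $L^p(\Omega)$. By (L3),

$$
\|Z_t\|_{L^\sigma(\mathcal I;L^p)}+\|Z\|_{L^\sigma(\mathcal I;W^{2,p})}\le C .
$$

Next, $V_t-\Delta V=v-\nabla V\cdot\nabla z-v\Delta Z$, and (2.5) gives

$$
\|\nabla V\cdot\nabla z\|_p\le C\|\nabla V\|_{2p}\le C\|V\|_{W^{2,p}}^{1/2}.
$$

By (L3), the finite number $S:=\|V_t\|_{L^\sigma(\mathcal I;L^p)}+\|V\|_{L^\sigma(\mathcal I;W^{2,p})}$ satisfies $S\le C+C\sqrt S$. Hence $S\le C$.

As $\zeta\ge\tau$ on $(t_0-\tau,t_0)$, this bounds the integral in question over that interval, independently of $t_0$. On $[0,2\tau]$ its integrand is bounded by Lemma 2.3. ∎

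This regularity suffices for the iteration from Section 2.4.3.

**Lemma 2.13.** *The functions $a$ and $u$ are bounded in $\Omega\times(0,T_{\max})$.*

*Proof.* For $m\ge2$ we have $(\omega a^m)_t=ma^{m-1}(\omega a)_t-(m-1)\omega_ta^m$. Thus (2.7) gives

$$
\begin{aligned}
\frac d{dt}\int_\Omega\omega a^m={}&-m(m-1)\int_\Omega\omega a^{m-2}|\nabla a|^2+m(m-1)\int_\Omega\omega\beta a^{m-1}\nabla a\cdot\nabla v\\
&-(m-1)\int_\Omega\omega\,\{\Xi_vv_t-\xi\psi(uw)\}\,a^m .
\end{aligned}
$$

By Young's inequality, (2.28) holds for $g=a$ with $P:=C(|\nabla v|^2+|v_t|+\psi(uw))$. According to (2.5) and (2.29),

$$
\|P\|_q\le C(1+\|v\|_{W^{2,q}}+\|v_t\|_q).
$$

Lemma 2.12 with $p=q$ and $\sigma=\sigma_q$ verifies the hypothesis on $P$ in Lemma 2.11. Since $\|a\|_1\le C$ by (2.11), that lemma applies. ∎

### 2.6 A bound for $\nabla w$. Proof of Theorem 2.1

It remains to exclude a finite-time singularity of the haptotactic gradient. In this section constants may depend on $T_{\max}$.

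**Lemma 2.14.** *If $T_{\max}<\infty$, then $a,v,z\in W^{2,1}_{p_0}(\Omega\times(0,T_{\max}))$, and $\nabla w$ is bounded in $\Omega\times(0,T_{\max})$.*

*Proof.* Write $p:=p_0$. By Lemma 2.13, $\phi(u)$ is bounded. Lemma 2.12, with spatial exponent $\max\{p,q\}$ and $\sigma=p$, proves the claim for $v$ and $z$. In particular, $\nabla v$ is bounded by (L3). Thus (2.8) and (2.9) imply

$$
|a_t-\Delta a|\le C\big\{(1+|\nabla w|)(1+|\nabla a|)+|\Delta v|+|v_t|\big\} \tag{2.30}
$$

and

$$
|\nabla w_t|\le C(1+|\nabla a|+|\nabla w|). \tag{2.31}
$$

For $t<T_{\max}$ let

$$
A(t):=1+\|a\|_{W^{2,1}_p(\Omega\times(0,t))}^p,\qquad Y(t):=1+\int_\Omega|\nabla w(\cdot,t)|^{2p}.
$$

Since $a$ is bounded, (2.5) gives $\int_0^t\int_\Omega(1+|\nabla a|)^{2p}\le CA(t)$. By (L3), (2.30) and the Cauchy–Schwarz inequality,

$$
A(t)\le C+CA(t)^{\frac12}\Big(\int_0^tY\Big)^{\frac12},\qquad\text{so that}\qquad A(t)\le C+C\int_0^tY .
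$$

On the other hand, (2.31) and Young's inequality yield $Y'\le CY+C\int_\Omega|\nabla a|^{2p}$. Hence

$$
Y(t)\le C+C\int_0^tY+CA(t)\le C+C\int_0^tY .
$$

By Gronwall's lemma $Y$ is bounded, and therefore so is $A$. Now (L3) bounds $\nabla a$. A pointwise application of Gronwall's lemma to (2.31) then bounds $\nabla w$. ∎

*Proof of Theorem 2.1.* Lemma 2.14 and (2.10) show that $T_{\max}=\infty$. Uniqueness, nonnegativity and the bound for $w$ are part of Lemma 2.3. The bounds for $v$ and $z$ follow from Theorem 2.2 and (2.29), and the bound for $u$ is Lemma 2.13. None of these bounds required $T_{\max}$ to be finite. ∎

## 3 Discussion and outlook

The tumor density enters our estimates for $v$ and $z$ only through its mass and the resulting bound (2.29). In three and more dimensions, the integrability required of the source cannot be lowered.

**Proposition 3.1.** *If $n\ge3$, then Theorem 2.2 is false for $q=\frac n2$.*

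*Proof.* Assume $0\in\Omega$. Choose $T>0$ and a nonnegative $\zeta\in C_0^\infty(\Omega)$, equal to $1$ near $0$, such that $\varrho:=|x|^2+T-t\le e^{-2}$ on $\operatorname{supp}\zeta\times[0,T)$. On this set, $g:=\ln\ln\frac1\varrho$ is positive and satisfies $g_t\ge0$ and $\Delta g\le0$. Since $\varrho\ln\frac1\varrho$ and $\sqrt\varrho\ln\frac1\varrho$ increase on $(0,e^{-2}]$, we also have

$$
g_t-\Delta g\le\frac C{|x|^2\ln(1/|x|)},\qquad |\nabla g|\le\frac C{|x|\ln(1/|x|)} .
$$

As $n\ge3$, these majorants belong to $L^{n/2}$ and $L^n$ near the origin, respectively.

Put $z:=\varepsilon(\zeta g+Lt)$, with $L$ so large that $z_t-\Delta z\ge0$. Let $v$ solve the first equation in (2.4), which is now linear, with $\partial_\nu v=0$ and $v(\cdot,0)=1$. By the Hölder and Sobolev inequalities,

$$
\frac d{dt}\int_\Omega v^n+\int_\Omega|\nabla v^{n/2}|^2\le n^2\|\nabla z\|_n^2\,\|v^{n/2}\|_{\frac{2n}{n-2}}^2\le C\varepsilon^2\Big(\int_\Omega|\nabla v^{n/2}|^2+\int_\Omega v^n\Big).
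$$

For small $\varepsilon>0$, both $v$ and $z$ are thus bounded in $L^n(\Omega)$ on $(0,T)$. Then $f:=z_t-\Delta z+vz$ is nonnegative, locally Hölder continuous and bounded in $L^{n/2}(\Omega)$. However, $z(0,t)\to\infty$ as $t\nearrow T$. ∎

This example does not show that $\alpha<\frac2n$ is necessary for (1.1) itself. The same exponent appears for Keller–Segel systems with nonlinear signal production: solutions are bounded below it [11], and blow-up occurs above it in a parabolic-elliptic version [23]. We leave open the case $\alpha\ge\frac2n$, which includes linear rates in the plane. Like the existence theorem in [16], Theorem 2.1 concerns the model without proliferation. It confirms the boundedness suggested by the simulations in [16], but does not decide whether solutions stabilize.

## References

1. N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations. *Comm. Partial Differential Equations* 4 (1979).
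2. J. Cheeger, A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets. *Invent. Math.* 191 (2013).
3. M. Choulli, L. Kayser, Gaussian lower bound for the Neumann Green function of a general parabolic operator. *Positivity* 19 (2015).
4. R. Duan, A. Lorz, P. Markowich, Global solutions to the coupled chemotaxis-fluid equations. *Comm. Partial Differential Equations* 35 (2010).
5. S. D. Eidelman, S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem. *Trans. Moscow Math. Soc.* 23 (1970).
6. M. A. Fontelos, A. Friedman, B. Hu, Mathematical analysis of a model for the initiation of angiogenesis. *SIAM J. Math. Anal.* 33 (2002).
7. Y. Giga, H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains. *J. Funct. Anal.* 102 (1991).
8. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*. AMS, 1968.
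9. J. Lankeit, M. Winkler, Depleting the signal: Analysis of chemotaxis-consumption models – a survey. arXiv:2304.02449.
10. G. M. Lieberman, *Second Order Parabolic Differential Equations*. World Scientific, 1996.
11. D. Liu, Y. Tao, Boundedness in a chemotaxis system with nonlinear signal production. *Appl. Math. J. Chinese Univ. Ser. B* 31 (2016).
12. N. Mizoguchi, Ph. Souplet, Nondegeneracy of blow-up points for the parabolic Keller–Segel system. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 31 (2014).
13. F. Shi, W. Wang, G. Yang, Global regularity for the chemotaxis–Stokes system with signal consumption in $\mathbb R^3$. arXiv:2609.35204.
14. F. Shi, W. Wang, G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
15. L. Simon, Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* 5 (1997).
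16. C. Surulescu, M. Winkler, Mathematical modeling and analysis of a tumor invasion problem with angiogenesis and taxis cascade. arXiv:2412.04038.
17. Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria. *J. Math. Anal. Appl.* 381 (2011).
18. Y. Tao, M. Winkler, Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant. *J. Differential Equations* 252 (2012).
19. Y. Tao, M. Winkler, Large time behavior in a forager-exploiter model with different taxis strategies for two groups in search of food. *Math. Models Methods Appl. Sci.* 29 (2019).
20. J. Wang, M. Wang, Global bounded solution of the higher-dimensional forager-exploiter model with/without growth sources. arXiv:1911.12946.
21. M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model. *J. Differential Equations* 248 (2010).
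22. M. Winkler, Global large-data solutions in a chemotaxis-(Navier–)Stokes system modeling cellular swimming in fluid drops. *Comm. Partial Differential Equations* 37 (2012).
23. M. Winkler, A critical blow-up exponent in a chemotaxis system with nonlinear signal production. *Nonlinearity* 31 (2018).
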